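\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\SAd{\mathsf{SA}^{\downarrow}}
\newcommand\al{\mathbin{\alpha}}
\newcommand\alb{\mathbin{\bar\alpha}}
\newcommand\alM{\mathbin{\alpha^M}}
\newcommand\alm{\mathbin{\alpha^m}}
\newcommand\spl[1]{\mathrel{\triangleright_{#1}}}
\newcommand\der{\Rightarrow}
\newcommand\len[1]{\lvert#1\rvert_{+}}
\newcommand\hole{\{\ \}}
\newcommand\dn{{\downarrow}}
\newcommand\up{{\uparrow}}

\begin{document}

\title{Subatomic Proof Systems: Splitting as an Invariant}
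\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the splitting theorem of Aler Tubella and
Guglielmi, for all splittable systems and with its bound on the length of
proofs. We define, by recursion on a formula, what it means for that formula
to split another one, and we check that every inference step preserves this
relation. The check has three cases for the rules and two for the context,
and it needs neither a termination measure nor the construction of a model.
Context reduction and the admissibility of cuts follow as usual.
\end{abstract}

\maketitle

\section{Introduction}

In the sequent calculus, a proof that ends with the rule
\[
\frac{\vdash A,\Phi\qquad\vdash B,\Psi}{\vdash A\otimes B,\Phi,\Psi}
\]
comes divided into a part about $A$ and a part about $B$. In deep inference,
where rules act anywhere inside a formula, such a division has to be
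recovered by a theorem, called \emph{splitting}. It was introduced by
Guglielmi for the logic $\mathsf{BV}$ \cite{Gug}, and it is the usual route
to cut elimination for linear systems in deep inference.

Aler Tubella and Guglielmi proved splitting at once for a whole class of
systems, which they call \emph{splittable} \cite{AT,AG}. These have a
distinguished connective $+$, which behaves like the par of linear logic. The
theorem turns a proof of $(A\al B)+C$, for any other connective $\alpha$,
into proofs of $A+Q_1$ and $B+Q_2$, together no longer than the given one,
and a derivation from $Q_1\alb Q_2$ to $C$.

Their argument works upwards from the conclusion. It asks how the last rule
can be placed with respect to $A\al B$, modulo the equations for $+$, and
finds fifteen cases. In five of them the induction hypothesis is applied to a
proof that the induction hypothesis has itself produced, so the bound on
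lengths is needed for termination. Roversi adapts this argument to a wider
class of systems \cite{Rov}, and an analysis of the last rule also underlies
the treatments of $\mathsf{BV}$ and its extensions in \cite{Gug,GS,ASZ}.
Two questions arise.
\begin{enumerate}
\item Can we check each rule by itself, without regard to its position
relative to $A\al B$?
\item Can we do without an induction measure?
\end{enumerate}

In this paper we answer both positively, by working downwards from the
premiss. We strengthen the conclusion of the theorem so that it holds
hereditarily: $A$ must in turn split $Q_1$, and $B$ must split $Q_2$. The
second splitting that the earlier argument obtains by a nested induction is
then already at hand. We impose no such demand in the other direction, on
$Q_1$, $Q_2$ or $C$, and so the property trivially survives any rule applied
to $C$. What remains is to see that it survives one inference step in the
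formula being split. All the equations that do not involve $+$ are dealt with
by one argument, which uses their closure under negation.

Defining a property by recursion on formulae and proving that inference
preserves it is the method of Tait \cite{Tait}, and of Okada's semantic cut
elimination \cite{Oka}. The closest work to ours is that of Atkey and Kokke
\cite{AK}, who brought this method to deep inference. They prove cut
elimination for $\mathsf{BV}$ and some of its extensions, also without a
termination measure, by building an algebraic model from cut-free derivations
through lower sets, Day's product and the Chu construction. Our clause (S3)
below is a form of Day's product, and (S2) is modelled on the Chu
construction. The simplification is that we do not need the model. A formula
receives one relation in place of a dual pair of sets, and in a sum each
summand is tested only against the other summand itself. There is no
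$*$-autonomous or duoidal structure to establish, and the argument covers
every splittable system and keeps track of lengths.

The paper is self-contained. The definition of splittable system, the
derivations of Lemma~\ref{basic}, and the passage from shallow splitting to
cut elimination come from \cite{AG}. What is new is the proof of
Theorem~\ref{shallow}, by way of Definition~\ref{rel} and
Lemma~\ref{invariance}.

\section{Subatomic systems}

We recall the setting of \cite{AG}. There, atoms are treated as binary
connectives, so they need no separate mention.

\subsection{Subatomic formulae}

\begin{definition}
We fix a set of \emph{constants} $u,v,w,\dots$ and a set of binary
\emph{connectives} $\alpha,\beta,\dots$, each with an involution
$\bar{\cdot}$ called \emph{negation}. Every pair $\{\alpha,\bar\alpha\}$ has a
\emph{strong} member $\alpha^M$ and a \emph{weak} member $\alpha^m$, which are
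each other's negation and coincide if $\alpha$ is self-dual.
\emph{Formulae} are built from constants by connectives, and $\equiv$ is
syntactic identity. A \emph{context} $S\hole$ is a formula with one hole.
\end{definition}

\begin{definition}
An \emph{equational theory} $=$ is the congruence generated by a set of
\emph{axioms} of the forms
\begin{gather*}
(x\al y)\al z=x\al(y\al z),\qquad x\al y=y\al x,\qquad
x\al u=x,\qquad u\al x=x,\\
v\al w=u,\qquad u=v,
\end{gather*}
where the variables $x,y,z$ range over formulae and the two unit axioms come
together. An axiom that displays $\alpha$ is an \emph{axiom for $\alpha$},
and $v\al w=u$ is a \emph{constant assignment}. For a term $t$, let $\bar t$
be obtained by negating its constants and connectives and leaving its
variables alone. The axioms are closed under negation: if $s=t$ is an axiom,
so is $\bar s=\bar t$.
\end{definition}

\subsection{Subatomic proof systems}

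\begin{definition}
An \emph{equality rule} has an instance of either side of an axiom as its
premiss, and the same instance of the other side as its conclusion. A
\emph{step} goes from $S\{X\}$ to $S\{Y\}$, where $X$ and $Y$ are the premiss
and conclusion of an instance of a rule. A \emph{derivation} is a finite,
possibly empty, sequence of consecutive steps. A \emph{proof} is a derivation
from a distinguished constant~$1$.
\end{definition}

Derivations are thus in what \cite{AG} calls sequential form. Passing between
this form and open deduction does not alter the number of instances of any
rule.

\section{Splitting}

\begin{definition}\label{splittable}
A system $\SAd$ is \emph{splittable} if:
\begin{itemize}
\item[1.] it has a strong connective $\times$ with unit $1$, whose negation
$+$ therefore has unit $0\equiv\bar 1$;
\item[2.] its rules are the equality rules and, for every connective $\alpha$,
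\[
\alpha\dn\ \frac{(A+B)\al(C+D)}{(A\al C)+(B\alm D)}\quad;
\]
\item[3.] $u+\bar u=1$ is an axiom for every constant $u$;
\item[4.] $+$ is associative and commutative, and hence so is $\times$;
\item[5.] $1\alM 1=1$ is an instance of an axiom for every $\alpha$ (see
Remark~\ref{count}).
\end{itemize}
\end{definition}

\begin{example}
The down fragments of the subatomic systems for multiplicative linear logic
and for $\mathsf{BV}$ are splittable, with $\times$ the tensor and $+$ the
par. So is the linear down fragment for classical logic, with $\wedge$ and
$\vee$ \cite{AG}.
\end{example}

From now on all derivations are in a fixed splittable system.

\begin{definition}
A step is \emph{free} if its rule is an equality rule given by an axiom for
$+$. The \emph{length} $\len\phi$ of a derivation $\phi$ is the number of its
steps that are not free.
\end{definition}

\begin{notation}
We write $A\der B$ if there is a derivation from $A$ to $B$. We write
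$\vdash A$ if $A$ has a proof, and $\vdash_n A$ if it has one of length at
most $n$. Rearranging a sum, and inserting or deleting a summand $0$, are free
and are done silently.
\end{notation}

\begin{lemma}\label{basic}
For every connective $\alpha$ and constant $u$:
\begin{itemize}
\item[(a)] $(A+P)\alM(B+Q)\der(A\al B)+(P\alb Q)$, with length $1$;
\item[(b)] if $\vdash_p A+P$ and $\vdash_q B+Q$, then
$\vdash_{p+q+2}(A\al B)+(P\alb Q)$;
\item[(c)] if $\vdash B+Q$, then $A+P\der(A\times B)+P+Q$;
\item[(d)] if $\vdash u+Q$, then $\bar u\der Q$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Apply $\alpha^M\dn$, after commuting the two sums if $\alpha$ is not
strong.
(b) Go from $1$ to $1\alM1$, run the two proofs, and apply (a).
(c) By (a), $A+P\der(A+P)\times1\der(A+P)\times(B+Q)\der(A\times B)+P+Q$.
(d) By (c), $\bar u+0\der(\bar u\times u)+Q$, and $\bar u\times u=0$ is the
negation of $u+\bar u=1$.
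\end{proof}

We now define the invariant. Its indices serve only to obtain the bound on
lengths: if they are erased throughout, what is left is a proof of splitting
without the bound.

\begin{definition}\label{rel}
We define the relation $A\spl nK$, read `$A$ \emph{splits} $K$ within $n$',
for all formulae $K$ and all $n\ge0$, by recursion on $A$. We call $K$ an
\emph{$n$-partner} of $A$ if both $\vdash_nA+K$ and $A\spl nK$.
\begin{itemize}
\item[(S1)] $u\spl nK$ always holds.
\item[(S2)] $A+B\spl nK$ if and only if $A\spl nB+K$ and $B\spl nA+K$.
\item[(S3)] For $\alpha\ne+$, $A\al B\spl nK$ if and only if there are a
$p$-partner $P$ of $A$ and a $q$-partner $Q$ of $B$ such that $p+q<n$ and
$P\alb Q\der K$.
\end{itemize}
\end{definition}

\begin{lemma}\label{easy}\leavevmode
\begin{itemize}
\item[(a)] \textup{(Monotonicity)} If $A\spl nK$, $n\le m$ and $K\der L$, then
$A\spl mL$.
\item[(b)] If $K$ is an $n$-partner of $A+B$, then $B+K$ is an $n$-partner of
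$A$, and $A+K$ is an $n$-partner of $B$.
\item[(c)] $\bar u$ is a $0$-partner of $u$.
\item[(d)] If $\alpha\ne+$, $P$ is a $p$-partner of $A$ and $Q$ is a
$q$-partner of $B$, then $P\alb Q$ is a $(p+q+2)$-partner of $A\al B$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) is by induction on $A$: in (S2) use the induction hypothesis twice, and in
(S3) keep the same $P$ and $Q$. (b) is (S2), (c) is condition 3 with (S1), and
(d) is Lemma~\ref{basic}(b) with (S3).
\end{proof}

\begin{lemma}[Invariance]\label{invariance}
If $K$ is an $n$-partner of $X$, and there is a step of length
$\varepsilon\in\{0,1\}$ from $X$ to $Y$, then $K$ is an
$(n+\varepsilon)$-partner of $Y$.
\end{lemma}

\begin{proof}
Let $m=n+\varepsilon$. Appending the step to a proof of $X+K$ gives
$\vdash_mY+K$, so we only have to show $Y\spl mK$. We proceed by induction on
the context of the step.

Suppose that the context is not empty. Say that $X\equiv A\al B$ and that the
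step takes $A$ to $A'$, the other side being symmetric.
\begin{itemize}
\item If $\alpha=+$, then $B+K$ is an $n$-partner of $A$, so $A'\spl mB+K$ by
the induction hypothesis. Also $B\spl nA+K$, so $B\spl mA'+K$ by monotonicity.
\item If $\alpha\ne+$, take $P$ and $Q$ as in (S3). By the induction
hypothesis $P$ is a $(p+\varepsilon)$-partner of $A'$, and
$p+\varepsilon+q<m$.
\end{itemize}
If the context is empty, there are three cases.

\smallskip
(1) \emph{The step is free, or its rule is $+\dn$.} By (S2) and monotonicity,
a sum splits $K$ exactly when each summand splits the sum of $K$ and the
remaining summands. Constant summands impose no condition. So the property is
unaffected by rearranging the sum, which is all that $+\dn$ does, and by
inserting or deleting the unit. The two sides of a constant assignment for $+$
split every formula.

\smallskip
(2) \emph{The rule is any other equality rule.} Then $m=n+1$,
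$X\equiv s(\vec A)$ and $Y\equiv t(\vec A)$, where $s$ and $t$ are the two
sides of an axiom. These terms do not contain $+$, and they have the same
variables, each occurring once. Let $\#s$ be the number of connectives in $s$.

Starting from the $n$-partner $K$ of $X$, unfold (S3) at every connective of
$s$. This gives a partner for each leaf of $s$: a $p_i$-partner $P_i$ for each
$A_i$, and for each constant $u$ a partner that is derivable from $\bar u$ by
Lemma~\ref{basic}(d). Let $p=\sum_ip_i$. Composing the derivations and adding
the inequalities, we obtain
\[
\bar s(\vec P)\der K\qquad\text{and}\qquad p+\#s\le n .
\]

Now reassemble the $P_i$ along $t$. By Lemma~\ref{easy}(c,d), for every
subterm $r$ of $t$ the formula $\bar r(\vec P)$ is a partner of $r(\vec A)$,
with index $2\,\#r$ plus the $p_i$ of the variables in $r$. Apply this to $t$
itself if $\#t=0$; otherwise apply it to the two immediate subterms of $t$
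and use (S3). We obtain
\[
Y\spl{\ell}\bar t(\vec P),\qquad\text{where }\ell=p+\max(2\,\#t-1,\,0).
\]

If $\#t\le1$, then $\ell\le p+1\le m$. Otherwise the axiom is associativity,
$\#s=\#t=2$, and $\ell=p+3\le m$. The negated axiom gives
$\bar t(\vec P)\der\bar s(\vec P)\der K$, so $Y\spl mK$ by monotonicity.

\smallskip
(3) \emph{The rule is $\alpha\dn$ with $\alpha\ne+$.} Then
$X\equiv(A+B)\al(C+D)$ and $Y\equiv(A\al C)+(B\alm D)$. By (S3) there are a
$p$-partner $P$ of $A+B$ and a $q$-partner $Q$ of $C+D$, with $p+q<n$ and
$P\alb Q\der K$. By Lemma~\ref{easy}(b),
\[
B+P,\quad A+P,\quad D+Q,\quad C+Q
\]
are partners of $A$, $B$, $C$, $D$, with indices $p,p,q,q$ respectively. The
rule $\bar\alpha\dn$ and Lemma~\ref{basic}(a) give, in this order,
\begin{align*}
(B+P)\alb(D+Q)&\der(B\alm D)+(P\alb Q)\der(B\alm D)+K,\\
(A+P)\alM(C+Q)&\der(A\al C)+(P\alb Q)\der(A\al C)+K.
\end{align*}
By (S3), the first line shows $A\al C\spl m(B\alm D)+K$. If $\alpha^m\ne+$,
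the second shows $B\alm D\spl m(A\al C)+K$, and (S2) concludes.

If $\alpha^m=+$, then $\alpha=\times$ and $P+Q\der K$, and it remains to show
$B+D\spl m(A\times C)+K$. Since $\vdash C+(D+Q)$, Lemma~\ref{basic}(c) gives
\[
A+P\der(A\times C)+P+D+Q\der D+(A\times C)+K .
\]
As $B\spl pA+P$, monotonicity gives $B\spl mD+(A\times C)+K$. Symmetrically,
since $\times$ is commutative, $D\spl mB+(A\times C)+K$, and (S2) concludes.
\end{proof}

\begin{theorem}[Shallow Splitting]\label{shallow}
Let $\SAd$ be splittable, let $\alpha\ne+$, and let $\phi$ be a proof of
$(A\al B)+C$. Then there are formulae $Q_1$ and $Q_2$, a derivation from
$Q_1\alb Q_2$ to $C$, a proof $\phi_1$ of $A+Q_1$ and a proof $\phi_2$ of
$B+Q_2$, such that
\[
\len{\phi_1}+\len{\phi_2}<\len\phi .
\]
\end{theorem}

\begin{proof}
The constant $0$ is a $0$-partner of $1$. Applying Lemma~\ref{invariance} to
the steps of $\phi$ in turn, we find that $0$ is a $\len\phi$-partner of
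$(A\al B)+C$. Hence $A\al B\spl{\len\phi}C$ by (S2) and monotonicity, and
(S3) yields the statement.
\end{proof}

\begin{remark}\label{count}
The bound in \cite{AG} is stated with $\le$. Its meaning depends on how the
passage from $1$ to $1\alM1$ is counted. In every example of \cite{AG} this is
a single step, as in our condition 5. If $1\alM1=1$ is only a consequence of
the axioms, we add it and its negation as constant assignments. This changes
neither $=$ nor $\der$. So all statements that do not mention length hold for
the original system, and the bound holds with that passage counted as one
step.

The estimate in case (11) of the proof in \cite{AG} does not count the passage
at all. Our proof works under that convention too. Put $p+q\le n$ in (S3),
and $p+q+1$ in Lemmas~\ref{basic}(b) and~\ref{easy}(d). In case (2) we then
have $p\le n$ and $\ell=p+\max(\#t-1,0)$, which exceeds $p$ only for
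associativity, where $m=n+1$. The conclusion becomes
$\len{\phi_1}+\len{\phi_2}\le\len\phi$.
\end{remark}

The two remaining results are deduced from shallow splitting as in
\cite{Gug,AG}. We include their proofs so that the account of cut elimination
is complete.

\begin{theorem}[Context Reduction]\label{context}
Let $\SAd$ be splittable. If $\vdash S\{A\}$, then there are a formula $K$ and
a context $H\hole$ such that $H\{1\}=1$, $\vdash A+K$ and
$H\{\hole+K\}\der S\hole$, where the last derivation is valid whatever formula
fills the hole.
\end{theorem}

\begin{proof}
We show by induction on $S$ that, for every $C$ with $\vdash S\{A\}+C$, there
are such $K$ and $H$ with $H\{\hole+K\}\der S\hole+C$. The theorem is the case
$C\equiv0$.

If $S$ is the hole, take $K\equiv C$ and $H\equiv\hole$. If $S\equiv S'+B$,
apply the induction hypothesis to $S'$ and $B+C$. If $S\equiv S'\al B$ with
$\alpha\ne+$, Theorem~\ref{shallow} gives $\vdash S'\{A\}+Q_1$,
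$\vdash B+Q_2$ and $Q_1\alb Q_2\der C$. The induction hypothesis for $S'$ and
$Q_1$ gives $K$ and $H'$. Take $H\equiv H'\alM1$. Then $H\{1\}=1$ by
condition 5, and by Lemma~\ref{basic}(a)
\[
H\{\hole+K\}\der(S'\hole+Q_1)\alM(B+Q_2)\der S\hole+(Q_1\alb Q_2)
\der S\hole+C .
\]
A hole in the right argument is treated symmetrically.
\end{proof}

The next proof splits at $\times$. Here, as is implicit in \cite{AG}, the
connectives $\times$ and $+$ are taken to be distinct.

\begin{corollary}[Admissibility of cuts]
For every $\alpha\ne+$, the rule
\[
\alpha\up\ \frac{(A\al B)\times(C\alM D)}{(A\times C)\al(B\times D)}
\]
is admissible for $\SAd$.
\end{corollary}

\begin{proof}
Let $X$ and $Y$ be its premiss and conclusion. Since we can remove cuts from
the top down, it is enough to show that $\vdash S\{X\}$ implies
$\vdash S\{Y\}$. Take $K$ and $H$ from Theorem~\ref{context}, so that
$\vdash X+K$. Theorem~\ref{shallow}, applied at $\times$ and then at $\alpha$
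and at $\alpha^M$, gives proofs of $A+Q_A$, $B+Q_B$, $C+Q_C$ and $D+Q_D$ with
\[
(Q_A\alb Q_B)+(Q_C\alm Q_D)\der K .
\]
Using Lemma~\ref{basic}(b) twice for $\times$ and once for $\alpha$, we obtain
\[
\vdash Y+\bigl((Q_A+Q_C)\alb(Q_B+Q_D)\bigr).
\]
The rule $\bar\alpha\dn$ and the previous derivation give $\vdash Y+K$.
Therefore $1\der H\{1\}\der H\{Y+K\}\der S\{Y\}$.
\end{proof}

\section{Conclusions}

We have proved the splitting theorem by exhibiting a property that holds of
the premiss $1$ and that no inference step can destroy. Every induction in the
proof is structural, and the bound on lengths is a by-product of the argument,
no longer the reason why it terminates.

The three cases of Lemma~\ref{invariance} also show where the conditions on a
system are used. The laws of $+$ are respected because (S2) treats all
summands alike. The other equations are respected because (S3) matches a term
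with its negation, and the axioms are linear and closed under negation. The
rule $\alpha\dn$ is respected because the down-rules for $\alpha$ and
$\bar\alpha$ can be replayed on the partners. We have not revisited the
interpretation of subatomic proofs as ordinary ones, for which we refer to
\cite{AT,AG}. It would be interesting to know whether an invariant as small as
this one exists in the presence of additives or exponentials.

\end{document}
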